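\documentclass[a4paper]{article}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\vars}{\mathrm{vars}}
\newcommand{\Hor}{\mathit{Hor}}
\newcommand{\Ver}{\mathit{Ver}}
\newcommand{\inc}{\mathsf{inc}\,}
\newcommand{\dec}{\mathsf{dec}\,}
\newcommand{\zero}{\mathsf{zero}\,}
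\newcommand{\Loop}{\mathsf{loop}}
\newcommand{\Skip}{\mathsf{skip}}
\newcommand{\link}{\;\text{---}\;}
\newcommand{\claim}[1]{\smallskip\noindent\underline{#1:}}

\begin{document}

\title{Co-occurrence of Variables \\ --- \\ The Decidable First-Order Fragments Cannot Be Classified}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Many decidable fragments of first-order logic, among them Maslov's fragment~K and the separated prefix fragments, are defined by a quantifier prefix and by the ways in which variables may meet in atoms. We show that fragments of this kind, unlike prefix--vocabulary classes, admit no effective classification. Given a prefix and the sets of variables that atoms may have, no algorithm decides whether the resulting class has a decidable satisfiability problem. No algorithm even separates the classes with the finite model property from the conservative reduction classes. If the order of arguments is prescribed as well, every computably enumerable Turing degree is the degree of a satisfiability problem, recognizing the decidable classes is $\Sigma^0_3$-complete, and satisfiability can be decidable while finite satisfiability is not. None of our classes restricts the predicate symbols, the Boolean structure, or the models.
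\end{abstract}

\section{Introduction}

After Church and Turing, Hilbert's Entscheidungsproblem became a classification project: find out which syntactic restrictions make satisfiability decidable. For restrictions on the quantifier prefix and the vocabulary, the project has been completed~\cite{BGG}. For relational sentences without equality, the outcome has three features. The undecidable classes are described by finitely many minimal ones, as Gurevich's Classifiability Theorem predicts. Each undecidable class is as hard as full first-order logic. Finally, satisfiability and finite satisfiability are decidable for the same classes.

Many decidable fragments are invisible to this classification, because they restrict which variables may meet in an atom. Voigt~\cite{Voigt} calls two sets of variables \emph{separated} if no atom contains a member of each, and uses this notion to enlarge the classical decidable prefix classes and several other fragments. Maslov's fragment~K~\cite{Maslov, FKM} also constrains the variable sets of atoms. The fluted and adjacent fragments~\cite{BKP} constrain the order of arguments. It is natural to hope for a second, finer classification that explains such results and says which of them remain to be found. We prove that no effective one exists for the following classes.

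\begin{definition}[Co-occurrence classes and argument classes]
Fix a quantifier prefix $\sigma$, and consider relational sentences $\sigma.\,\psi$ without equality, where $\psi$ is quantifier free.
\begin{enumerate}[label=(\alph*), nosep]
\item For a family $H$ of sets of variables of $\sigma$, the \emph{co-occurrence class} $(\sigma,H)$ consists of all such sentences in which every atom $A$ satisfies $\vars(A)\in H$.
\item For a finite set $W$ of tuples of variables of $\sigma$, the \emph{argument class} $(\sigma,W)$ consists of all such sentences in which every atom has the form $P(\bar v)$ with $\bar v\in W$.
\end{enumerate}
A class is \emph{decidable} if its satisfiability problem is.
\end{definition}

The equality-free parts of the fragments SF, SBSR, SAF, and SGKS from~\cite{Voigt}, and the prenex part of~K, are unions of co-occurrence classes. The classification of argument classes was begun in 1962 by Dreben, Kahr, and Wang~\cite{DKW} for the prefix $\forall\exists\forall$; see also~\cite{AL, DG}.

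For an example, take $\sigma=\forall x\exists x'\forall y$. With $H=\{\{x,x'\},\{x',y\}\}$, the variables $x$ and $y$ are separated. Shifting $\forall y$ inwards yields a two-variable sentence, so the class is decidable. With $H=\{\{x,y\},\{x',y\}\}$, we can relate $P(x,y)$ to $P(x',y)$ and $P(y,x)$ to $P(y,x')$. This describes tilings of a grid, so the class is undecidable~\cite{KMW, BGG}.

\begin{table}[ht]
\centering
\caption{The three features of the classical classification.}
\smallskip
\begin{tabular}{lccc}
Classes & Which are decidable? & Degrees of Sat & Sat and FinSat decidable together\\
\hline
prefix--vocabulary & finite criterion & $\mathbf 0$, $\mathbf 0'$ & yes\\
co-occurrence & undecidable & open & open\\
argument & $\Sigma^0_3$-complete & all c.e.\ degrees & no
\end{tabular}
\end{table}

Related phenomena are known when one may choose axioms. Finitely axiomatized theories realize every computably enumerable (c.e.) degree~\cite{Hanf}, and so do classes of formulas that describe a given machine~\cite{BH}. Decidability of finitely axiomatized modal logics is undecidable~\cite[Chapter~17]{CZ}. Closest to our first result, Michaliszyn~\cite{Mich} recently proved the same for modal logics over frames that satisfy a given universal sentence. His proof, like ours, opposes a bounded case to a case with a grid. In that setting, satisfiability and finite satisfiability can also differ in decidability~\cite{MOW}.

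In all this work, a fixed formula describes the computation and excludes unwanted behavior. Our classes offer no such formula. Their matrices are arbitrary, so the computation has to reside in the way atoms unify. Moreover, every upper bound must cover matrices that exploit unintended instances of the atoms.

\medskip\noindent
Our main contributions are the following.
\begin{enumerate}[label=(\arabic*)]
\item No algorithm separates the co-occurrence classes with the finite model property from those that are conservative reduction classes. This holds for prefixes in $\exists^*\forall\exists^*\forall^*$ and with all unary atoms permitted (Theorem~\ref{thm:co}, Corollary~\ref{cor:co}).
\item Every c.e.\ Turing degree is the degree of satisfiability of an argument class with a prefix in $\exists^*\forall\exists\forall^*$. Hence some argument classes are neither decidable nor reduction classes, and recognizing the decidable ones is $\Sigma^0_3$-complete (Theorem~\ref{thm:degrees}, Corollary~\ref{cor:degrees}).
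\item Some decidable argument class has an undecidable finite satisfiability problem (Theorem~\ref{thm:fin}).
\end{enumerate}

\section{Preliminaries}

\subsubsection*{Syntax}

All our prefixes have the form $\exists\bar c\,\forall x\,\exists (x_f)_{f\in F}\,\forall\bar y$ with finite $F$. In the \emph{Skolem form} of a sentence, the variables $\bar c$ are read as constants and $x_f$ is read as $f(x)$. The set $T$ of ground terms consists of the words $wc$ with $w\in F^*$ and $c\in\bar c$. The \emph{depth} $|wc|$ is the length of $w$.

\subsubsection*{Semantics}

An \emph{algebra} is a set with an interpretation of $\bar c$ and $F$. A sentence is satisfiable if and only if its Skolem form has a model over the algebra $T$. A class has the \emph{finite model property} if each of its satisfiable sentences has a finite model. Both satisfiability and finite satisfiability are then decidable. A class is a \emph{reduction class} if first-order satisfiability has a many-one reduction to its satisfiability problem. It is \emph{conservative} if one map does this for satisfiability and finite satisfiability at once.

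A \emph{domino system} $\cD$ is a finite set of tiles with binary relations $\Hor$ and $\Ver$, which list the permitted pairs of horizontal and vertical neighbors. A \emph{periodic tiling} is a tiling of $\Z_n\times\Z_n$ for some $n\geq 1$. The following is due to Berger, Gurevich, and Koryakov.

\begin{proposition}[{\cite[Section~3.1]{BGG}}]\label{prop:domino}
It is undecidable whether a domino system has a periodic tiling. A class is a conservative reduction class if one can compute from each $\cD$ a sentence $\varphi_\cD$ of the class such that (i) $\varphi_\cD$ has a finite model if $\cD$ has a periodic tiling, and (ii) $\cD$ tiles every finite square if $\varphi_\cD$ is satisfiable.
\end{proposition}

\subsubsection*{Additional Notation}

We write $[k]$ for $\{1,\ldots,k\}$. For $m\geq 1$ and $a,b\in\N$, we write $a\equiv_m b$ if $a=b$, or if $a,b\geq m$ and $m$ divides $a-b$. We apply $\equiv_m$ to vectors componentwise. It has finitely many classes and is preserved by polynomials with natural coefficients. If $m$ divides $m'$, then $\equiv_{m'}$ refines $\equiv_m$. If $g$ maps an $s$-element set to itself, the iterate $g^n$ depends only on the $\equiv_{s!}$-class of $n$.

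\section{Separateness and Bounded Drift}\label{sec:drift}

Dreben and Goldfarb~\cite{DG} construct finite models by mapping $T$ onto a finite set without creating harmful coincidences between atoms. We give a criterion in that tradition for classes built from many separated groups of variables.

\begin{definition}[Linked class]
A co-occurrence class with prefix $\exists\bar c\,\forall x\,\exists (x_f)_{f\in F}\,\forall\bar y$ is \emph{linked} if it has the following form. The variables $\bar y$ are partitioned into nonempty sets $Y_\lambda$, whose indices $\lambda$ are called \emph{links}. Each link has two \emph{ends}, which are sets
\[ C\cup X\cup Y_\lambda \qquad\text{with}\quad C\subseteq\bar c,\quad |C|\geq 2,\quad \emptyset\neq X\subseteq\{x\}\cup\{x_f\mid f\in F\}. \]
The family $H$ consists of all ends of links and all singletons.
\end{definition}

The sets $Y_\lambda$ are pairwise separated in every sentence of a linked class. Over any algebra, the class determines an undirected multigraph. A link $\lambda$, a value $u$ for $x$, and values for $Y_\lambda$ give an edge that joins the sets of values of the two ends of $\lambda$. We call these sets \emph{cells}, and we call $u$ the \emph{active} element of the edge.

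\begin{definition}[Drift]
A walk from a cell $E$ to a cell $E'$ over $T$ has \emph{drift at most $L$} if the depth of each term in $E'$ is within $L$ of the depth of some term in $E$. The class has \emph{bounded drift} if one $L$ works for all walks.
\end{definition}

\begin{theorem}\label{thm:fmp}
Every linked class with bounded drift has the finite model property.
\end{theorem}
\begin{proof}
Let $\cH$ be a model over $T$ of the Skolem form of a sentence with matrix $\psi$. Let $L$ bound the drift, let $s$ bound the size of the ends, and fix $m>(2L+3)s$.

A \emph{$\lambda$-atom} is an atom of $\psi$ that contains a variable from $Y_\lambda$. Every atom is either a $\lambda$-atom for exactly one $\lambda$, or has a single variable, taken from $\bar c$, $x$, and the $x_f$. Let $\Theta_\lambda(u)$ be the set of truth assignments to the $\lambda$-atoms that occur in $\cH$ when $x$ has the value $u$ and the values of $Y_\lambda$ vary. The \emph{color} $\gamma(u)$ consists of all sets $\Theta_\lambda(u)$, the truth values $P(u,\ldots,u)$ for all predicate symbols $P$ in $\psi$, and the \emph{level} $|u| \bmod m$. There are finitely many colors.

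\claim{Claim I} There are a finite algebra $\sA$ and maps $\pi_\ell:\sA\to T$ for $\ell\in\Z_m$ such that
\begin{enumerate}[label=(\roman*), nosep]
\item $\gamma(\pi_\ell(a))$ does not depend on $\ell$, so that each $a\in\sA$ has a color and a level;
\item $\pi_\ell(c)=c$ for every constant $c$, and every $f\in F$ raises levels by one;
\item $\pi_\ell(fa)=f\pi_\ell(a)$ unless $a$ has level $\ell$.
\end{enumerate}

\claim{Proof} The \emph{profile} of $u\in T$ is the map $w\mapsto\gamma(wu)$ on words of length at most $m$. Choose one term for each profile that occurs, and let $\rho(u)$ be the chosen term with the profile of $u$. Define $h(c)=\pi_\ell(c)=c$ and
\[ h(fu)=\rho(f h(u)),\qquad
\pi_\ell(fu)=\begin{cases} h(fu) & \text{if $u$ has level $\ell$,}\\ f\pi_\ell(u) & \text{otherwise.}\end{cases} \]
The map $h$ preserves levels and has finite range. Since $h(fu)$ and $fh(u)$ have the same profile, induction on $|w|$ gives
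\[ \gamma(w'\,h(wv))=\gamma(w'w\,h(v))\qquad\text{whenever } |w'w|\leq m. \]
Each $\pi_\ell(u)$ equals $w\,h(v)$ for a decomposition $u=wv$ with $|w|<m$. Hence $\pi_\ell$ has finite range, and $\gamma(\pi_\ell(u))=\gamma(h(u))$. Identify two terms if $h$ and all $\pi_\ell$ agree on them. By the recursion, this is a congruence of finite index. Its quotient is the required $\sA$.\hfill$\Diamond$

\claim{Claim II} For each component $K$ of the cell graph over $\sA$, there is a level $\ell(K)$ that is not the level of any active element in $K$.

\claim{Proof} Pick a cell $E$ of $K$. By the choice of $m$, some $\ell$ has cyclic distance more than $L+1$ from all levels in $E$. Suppose that a walk from $E$ to $E'$ has no active element of level $\ell$. By (ii) and (iii), $\pi_\ell$ maps its edges to edges over $T$. So every level in $E'$ is within $L$ of a level in $E$. If $a$ is active in an edge at $E'$, then $E'$ contains $a$ or some $fa$. Thus $a$ does not have level $\ell$. The claim follows by induction on the length of walks.\hfill$\Diamond$

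\smallskip
We define a structure $\cA$ over $\sA$. If the entries of a tuple $\bar a$ form a cell of a component $K$, we give $P(\bar a)$ the truth value of $P(\pi_{\ell(K)}(\bar a))$ in $\cH$. If they form a singleton, we do the same with any $\pi_\ell$; by (i), the choice does not matter. All other atoms are false. The first two cases are disjoint, as every cell contains two distinct constants.

Take a value $a\in\sA$ for $x$ and any values for $\bar y$. Put $u=\pi_\ell(a)$ for some $\ell$ other than the level of $a$. By Claim~I, the atoms without variables from $\bar y$ have the same truth values as in $\cH$ at $x=u$. For each link $\lambda$, our assignment determines an edge in some component $K$. By Claims~I and~II, the truth assignment to the $\lambda$-atoms belongs to $\Theta_\lambda(\pi_{\ell(K)}(a))=\Theta_\lambda(u)$. It is therefore realized in $\cH$ at $x=u$ by some values for $Y_\lambda$. Since the sets $Y_\lambda$ are separated, these choices combine into one assignment in $\cH$ under which every atom of $\psi$ has the same truth value as in $\cA$. Hence $\psi$ holds in $\cA$.
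\end{proof}

\section{The Classification of Co-occurrence Classes}\label{sec:co}

We use deterministic Turing machines with a two-way infinite tape. Each instruction either replaces a specified scanned symbol or moves the head without reading. A configuration consists of a state and an arbitrary tape content, seen from the head. The machine is \emph{reversible} if its partial successor map is injective. It is \emph{mortal} if no configuration starts an infinite run. By compactness, the runs of a mortal machine have bounded length, so mortality is c.e.

\begin{proposition}[Kari and Ollinger~\cite{KO}]\label{prop:KO}
Mortality of reversible Turing machines is undecidable.
\end{proposition}

As in~\cite{BB}, we view such machines as acting on stacks. A \emph{stack system} $\cS$ has a finite set $Q$ of states, six pairwise disjoint nonempty finite alphabets $\Gamma_1,\ldots,\Gamma_6$, and instructions $(q,a,q')$ with $q,q'\in Q$ and $a\in\Gamma_i$ for some $i$. Such an instruction joins each configuration $(q,w_1,\ldots,w_6)$, where $w_j\in\Gamma_j^*$, to $(q',w_1,\ldots,aw_i,\ldots,w_6)$. The edges are undirected, so an instruction serves both to push and to pop. The system is \emph{bounded} if its components have uniformly bounded size.

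\subsection{Translation of Stack Systems into Linked Classes}

We want to represent a configuration by a cell. But a cell is a set, so a link meant to push onto one stack can push onto any other. We therefore split each push into stages. A bundle of seven auxiliary terms records which term was chosen, while tests confirm that the choice was right.

The linked class $\cK(\cS)$ is defined as follows. Put $F=F_0\cup\Gamma_1\cup\ldots\cup\Gamma_6$ with seven new symbols in $F_0$, and put $B=\{x_f\mid f\in F_0\}$. Each instruction receives its own \emph{auxiliary} states $s_0,\ldots,s_6$ and $t_0,\ldots,t_5$. The states in $Q$ are called \emph{main} states. The \emph{capacity} is $6$ for main states, $13$ for the $s_j$, and $12$ for the $t_r$. Every state $p$ has its own set $C_p$ of $14$ constants.

By $(p,X)\link(p',X')$ we denote a link with ends $C_p\cup X\cup Y$ and $C_{p'}\cup X'\cup Y$. Here $Y$ is a fresh set of variables such that $|X|+|Y|$ and $|X'|+|Y|$ are the capacities of $p$ and $p'$. For an instruction $(q,a,q')$ with $a\in\Gamma_i$, write $[6]\setminus\{i\}=\{j_1,\ldots,j_5\}$ and introduce these links:
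\[
\begin{array}{lr@{\link}ll}
\alpha: & (q,\{x\}) & (s_0,\{x\}\cup B) \\
\text{tests}: & (s_{j-1},\{x_b\}) & (s_j,\{x_b\}) & \text{for } j\in[6],\ b\in\Gamma_j\\
\beta: & (s_6,\{x\}\cup B) & (t_0,B)\\
\text{tests}: & (t_{r-1},\{x_b\}) & (t_r,\{x_b\}) & \text{for } r\in[5],\ b\in\Gamma_{j_r}\\
\omega: & (t_5,B) & (q',\{x_a\})
\end{array}
\]
In $\alpha$, $\beta$, and $\omega$ we have $|Y|=5$. No end has more than $27$ variables.

Distinct variables may take equal values, which creates unintended walks. We control these with the known bound for the reversible pebble game~\cite{LV, CDG}, whose short proof we include.

\begin{lemma}\label{lem:pebble}
Let $O_0,\ldots,O_n\subseteq\N$. Suppose that any two consecutive sets are equal, or differ in a single positive number whose predecessor belongs to both. Let $I=\{d+1,\ldots,d'\}$ be disjoint from $O_0$, and suppose $|O_r\cap I|\leq j$ for all $r$. Then all elements of all sets $O_r\cap I$ are smaller than $d+2^j$.
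\end{lemma}
\begin{proof}
We use induction on $j$, the case $j=0$ being trivial. Let $I_0$ consist of the elements of $I$ up to $d+2^{j-1}$, and let $I_1=I\setminus I_0$. Suppose $|O_r\cap I_1|=j$ for some $r$, so that $O_r\cap I_0=\emptyset$. Take the least $r'$ such that $O_{r'},\ldots,O_r$ all meet $I_1$. The number added at time $r'$ is $\min I_1$, whence $d+2^{j-1}\in O_{r'}$. This contradicts the induction hypothesis for $I_0$ and the reversed sequence $O_r,\ldots,O_{r'}$. So $|O_r\cap I_1|\leq j-1$ for all $r$, and the induction hypothesis for $I_1$ gives the bound.
\end{proof}

\begin{lemma}\label{lem:drift}
If $\cS$ is bounded, then $\cK(\cS)$ has bounded drift.
\end{lemma}
\begin{proof}
A cell $E$ over $T$ consists of some $C_p$ and at most $13$ further terms. It therefore contains no other set $C_{p'}$, and we call $p$ its state. Its \emph{data} $D(E)$ is the set of its terms of positive depth. The size of $D(E)$ is at most the capacity of $p$, and test edges do not change the data.

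A term has \emph{type} $j$ if its first symbol is in $\Gamma_j$. The terms in $B(u)=\{fu\mid f\in F_0\}$ have no type. A main cell is \emph{proper} if it contains a term of each type. Its data then consists of exactly these six terms.

\claim{Claim I} On a walk without interior main cells, all $\alpha$-, $\beta$-, and $\omega$-edges have the same active term. Such a walk has drift at most $1$.

\claim{Proof} The walk uses the links of a single instruction $(q,a,q')$. At an auxiliary endpoint of an $\alpha$-, $\beta$-, or $\omega$-edge with active term $u$, the data consists of $B(u)$ and at most six further terms. It thus contains no $B(u')$ with $u'\neq u$. As tests preserve the data, the next such edge also has active term $u$. Consequently, the data changes only within $\{u,au\}\cup B(u)$. Unless all edges are tests, every cell of the walk meets this set, whose terms have depth $|u|$ or $|u|+1$.\hfill$\Diamond$

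\smallskip
A \emph{passage} is a nonempty walk between main cells that has no interior main cell. It begins and ends with an $\alpha$- or $\omega$-edge.

\claim{Claim II} Consider a passage from $E$ to $E'$ with instruction $(q,a,q')$, $a\in\Gamma_i$, and active term $u$.
\begin{enumerate}[label=(\alph*), nosep]
\item If it begins and ends with $\alpha$, then $u\in E\cap E'$, and $D(E)$, $D(E')$ agree outside $B(u)$.
\item If it begins and ends with $\omega$, then $au\in E\cap E'$, and $D(E)$, $D(E')$ agree outside $B(u)$.
\item If it begins with $\alpha$ and ends with $\omega$, then $E$ and $E'$ are proper, $u$ has type $i$, and $D(E')=(D(E)\setminus\{u\})\cup\{au\}$.
\end{enumerate}

\claim{Proof} Follow the set $N=D(\cdot)\setminus B(u)$ along the passage. Tests and $\alpha$-edges preserve $N$. A $\beta$-edge changes at most the membership of $u$. An $\omega$-edge, traversed towards its main cell, replaces $N$ by $N\cup\{au\}$. This proves~(a).

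Between an $\alpha$-edge and the nearest $\beta$-edge, the passage goes through a test for every type. There $N$ has at most six elements, so it consists of exactly one term of each type. Likewise, between an $\omega$-edge and the nearest $\beta$-edge, $N$ has at most five elements, and so consists of exactly one term of each type other than $i$.

For (b), compare $N$ at the first and the last auxiliary cell. If there is no $\beta$-edge, the two sets are equal. Otherwise both have five elements and they differ at most in $u$, so again they are equal.

For (c), $N$ has six elements at $E$ and five at the last auxiliary cell, and the two sets differ at most in $u$. So $u$ is the term of type $i$ and has been removed. The last edge adds $au$. The capacity of $E$ and $E'$ leaves no room for further data.\hfill$\Diamond$

\smallskip
By Claim~I, it suffices to bound the drift of a sequence of passages through main cells $E_0,\ldots,E_n$. By Claim~II, either all these cells are proper or none is.

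Suppose they are proper. Write the term of type $j$ as $w_jv_j$, where $w_j$ is its longest prefix in $\Gamma_j^*$. Passages of kinds (a) and (b) change neither the state nor the data. A passage of kind (c), in either direction, preserves all $v_j$ and moves the configuration formed by the state and $w_1,\ldots,w_6$ along an edge of $\cS$. Since $\cS$ is bounded, so is the drift.

Suppose none is proper, so that only (a) and (b) occur. Let $O_r$ be the set of depths of the terms in $E_r$. It consists of $0$ and at most six positive numbers. In case (b) this set does not change. In case (a) only the membership of $|u|+1$ can change, and $|u|$ is present before and after. Given $d'\in O_n\setminus O_0$, let $d$ be the largest element of $O_0$ below $d'$. Lemma~\ref{lem:pebble} yields $d'<d+2^6$.
\end{proof}

\subsection{Finite Models versus Conservative Reductions}

\begin{theorem}\label{thm:co}
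From a reversible Turing machine $\cM$ one can compute a co-occurrence class $(\sigma,H)$ with the following properties. The prefix $\sigma$ is in $\exists^*\forall\exists^*\forall^*$, and $H$ contains all singletons and no set of size above $27$. If $\cM$ is mortal, the class has the finite model property. Otherwise, it is a conservative reduction class.
\end{theorem}
\begin{proof}
We let two copies of $\cM$ run independently. The first keeps the tape left of the head on stack~1, and the rest of the tape on stack~2. Each of its steps pops one symbol from these stacks and then pushes one. Afterwards it pushes a symbol onto stack~3, its \emph{clock}, which has a one-letter alphabet. The second copy uses stacks 4, 5, and~6 in the same way.

The states of the stack system $\cS$ include the pairs of states of $\cM$. For each pair, each copy, each instruction available to that copy, and each symbol that the instruction can pop, we add a chain of three stack instructions through two fresh states. It performs the pop, the push, and the clock push, and ends in the updated pair. The required class is $\cK(\cS)$.

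\smallskip
\emph{Suppose $\cM$ is mortal.} The steps of one copy on finite stacks form a partial injection whose runs have at most $L$ configurations, for some fixed $L$. Both facts follow by appending infinite tails to the tape stacks. A configuration in a fresh state lies on at most one edge for each of its two instructions. So a chain either is a dead end or realizes one step of one copy. Each component therefore contains at most $L^2$ configurations whose state is a pair, and boundedly many others. Thus $\cS$ is bounded, and Lemma~\ref{lem:drift} and Theorem~\ref{thm:fmp} give the finite model property.

\smallskip
\emph{Suppose $\cM$ is not mortal.} We apply Proposition~\ref{prop:domino}. Given $\cD$, take a predicate symbol $P_{p,d}$ for each state $p$ of $\cK(\cS)$ and each tile $d$. Its arguments are the constants $C_p$, followed by a list of \emph{slots}. The slots are $z_1,\ldots,z_6$ for a main state. For the auxiliary states of an instruction on stack $i$, they are $z_1,\ldots,z_{13}$ at the $s_j$, and the same list without $z_i$ at the $t_r$.

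At both ends of a link we fill the slots as follows. In $\alpha$, $\beta$, and $\omega$, the slots $z_7,\ldots,z_{13}$ receive $B$ in a fixed order, and the $z_j$ with $j\in[6]\setminus\{i\}$ receive $Y$. The slot $z_i$ receives $x$ in $\alpha$ and $\beta$, and $x_a$ in $\omega$. In a test with $b\in\Gamma_j$, the slot $z_j$ receives $x_b$ and the other slots receive $Y$. The variable sets of the resulting atoms are exactly the ends of the link.

The matrix of $\varphi_\cD$ says that each end of each link carries exactly one tile, and that the two tiles are equal. The only exceptions are the $\omega$-links for stack~3 and stack~6. There the pair of tiles must lie in $\Hor$ and in $\Ver$, respectively.

Let $\tau$ be a tiling of $\Z_n\times\Z_n$. On the domain $\Z_n$, interpret all constants by $0$, the symbols of $F_0$ by the identity, and all stack symbols by $u\mapsto u+1$. Assign the tile $\tau(z_3,z_6)$ to each argument tuple, reading $z_7$ for a missing slot $z_i$. Only the exceptional $\omega$-links change these two coordinates, and they raise the appropriate one by $1$. So we have a finite model.

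Conversely, take a model of the Skolem form of $\varphi_\cD$ and any element $u$. Assign to a configuration $(q,w_1,\ldots,w_6)$ the tile of $(C_q,w_1u,\ldots,w_6u)$. An edge of $\cS$ between configurations with six nonempty stacks can be followed through the links $\alpha$, tests, $\beta$, tests, $\omega$. The test for type $j$ uses the first letter of $w_j$. Hence such an edge preserves the tile, unless it pushes a clock symbol, in which case it respects $\Hor$ or $\Ver$.

Now take the first $n$ steps of an infinite run of $\cM$. Cut both halves of the initial tape to length $n+1$, and start each clock with one symbol, so that no stack becomes empty. The configurations in which the first copy has made $r$ steps and the second $s$ steps, for $0\leq r,s\leq n$, carry a tiling of a square.
\end{proof}

\begin{corollary}\label{cor:co}
It is undecidable whether a given co-occurrence class is decidable, whether its finite satisfiability problem is decidable, whether it has the finite model property, and whether it is a reduction class. Moreover, every c.e.\ set of undecidable co-occurrence classes omits some conservative reduction class.
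\end{corollary}
\begin{proof}
Each of the four properties distinguishes the two cases of Theorem~\ref{thm:co}, so Proposition~\ref{prop:KO} applies. A counterexample to the last assertion would allow us to enumerate the machines that are not mortal. As mortality is c.e., it would be decidable.
\end{proof}

In particular, there is no finite list of minimal undecidable classes with respect to any c.e.\ notion of embedding that preserves undecidability. Also, if ZFC proves only true arithmetical sentences, there is a co-occurrence class whose decidability is independent of ZFC.

\section{The Degrees of Argument Classes}\label{sec:arg}

The classes of Section~\ref{sec:co} are either decidable or as hard as possible. With ordered arguments we can reach everything in between. The construction leads to the question whether a fixed language meets a given regular language. Vyalyi~\cite{Vyalyi} showed that such problems can have any prescribed difficulty when the fixed language is chosen freely. Ours has to be the set of all traces of a machine, started in arbitrary configurations. The task is to keep finite automata from learning too much from these traces.

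\subsection{Translation of Counter Systems into Argument Classes}

A \emph{counter system} $\cC$ has $k$ registers and finitely many states $q$, each with a set $Z(q)$ of \emph{idle} registers. A configuration is a pair $(q,\bar a)$, where $\bar a\in\N^k$ is zero on $Z(q)$. There are finitely many instructions $e=(q,\mathit{op},q')$. The operation $\mathit{op}$ is $\inc z$, $\dec z$ (which requires $z>0$), or $\zero Z$ (which requires all registers in the set $Z$ to be $0$ and changes nothing). For $\inc z$ and $\dec z$ we demand $z\notin Z(q)=Z(q')$.

The instructions label directed edges between configurations. A \emph{run} is a finite directed path, and its \emph{trace} is its sequence of labels. The system is \emph{reversible} if every configuration has at most one incoming and one outgoing edge.

An instance of the \emph{coloring problem} of an edge-labeled graph consists of a finite nonempty set $\Omega$ and a relation $R_e\subseteq\Omega^2$ for each label $e$. It asks for a coloring of the vertices such that the pair of colors on each $e$-edge lies in $R_e$. A coloring of $\cC$ is \emph{periodic} if, for some $m$, the color of $(q,\bar a)$ depends only on $q$ and the $\equiv_m$-class of $\bar a$.

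\begin{lemma}\label{lem:arg}
From $\cC$ one can compute an argument class with a prefix in $\exists^*\forall\exists\forall^*$ whose satisfiability problem is Turing equivalent to the coloring problem of $\cC$. Moreover, the existence of a periodic coloring reduces to finite satisfiability in this class.
\end{lemma}
\begin{proof}
By reversing edges and relations, we may assume that $\cC$ has no decrements. The prefix is $\exists\bar c\,\forall x\exists x'\forall\bar y$. Its constants are $o$, $\mathit{lo}$, $\mathit{hi}$, and $c_q$, $c_e$ for all states and instructions. The Skolem term for $x'$ is $fx$. The permitted tuples come in ordered pairs, again called links:
\[
\begin{array}{lr@{\link}ll}
\mathit{succ}: & (\mathit{lo},y_1,x,y_2,\ldots,y_k) & (\mathit{hi},y_1,x',y_2,\ldots,y_k)\\
e: & (c_q,o,\bar v) & (c_{q'},o,\bar v) & \text{for } e=(q,\zero Z,q')\\
e^-: & (c_q,o,\bar v) & (\mathit{lo},c_e,\bar v^z) & \text{for } e=(q,\inc z,q')\\
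e^+: & (\mathit{hi},c_e,\bar v^z) & (c_{q'},o,\bar v) & \text{for } e=(q,\inc z,q')
\end{array}
\]
The $k$-tuple $\bar v$ has $o$ at the registers that are tested or are idle in $q$ or $q'$. Its other entries are distinct universal variables, fresh for each link. The tuple $\bar v^z$ is $\bar v$ with the entry for $z$ moved to the front. Let $G$ be the graph on $T^{k+2}$ whose edges are the ground instances of the links, labeled by the links.

We first describe $G$. A vertex $(c_q,o,\bar t)$ is \emph{regular} if $\bar t$ has $o$ at the registers in $Z(q)$. It \emph{projects} to the configuration given by $q$ and the depths of $\bar t$. Inspection of the links shows that $G$ consists of
\begin{enumerate}[label=(\roman*), nosep]
\item $e$-edges between regular vertices, which project to edges of $\cC$;
\item paths $e^-,\mathit{succ},e^+$ between regular vertices, which project to $e$-edges of $\cC$ and whose inner vertices have no other edges;
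\item $e^+$-edges from a leaf to a regular vertex whose entry for $z$ is a constant;
\item isolated $\mathit{succ}$-edges and isolated vertices.
\end{enumerate}
The regular vertices with $\bar t\in\{f^no\mid n\in\N\}^k$, joined as in (i) and (ii), form a copy of $\cC$.

\smallskip
\emph{From satisfiability to coloring.} Given a sentence with matrix $\psi$, let $\Omega$ be the power set of its set of predicate symbols. Structures over $T$ are then colorings of $G$. Assign to each atom a link that contains its argument tuple. A choice of one pair of colors per link now determines the truth value of $\psi$. Distinct links share only constants, so the ground instances of $\psi$ correspond to all choices of one edge per link. Hence the sentence is satisfiable if and only if $G$ is colorable for one of the finitely many families $(R_\lambda)_\lambda$ of nonempty relations on whose product $\psi$ is true.

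Fix such a family. Let $\Omega_q$ be the set of colors that lie in the range of $R_{e^+}$ for every increment $e$ into $q$. Every regular vertex in state $q$ must get a color from $\Omega_q$, so we may assume that these sets are nonempty. For an increment $e$, let $R_e$ be the composition of $R_{e^-}$, $R_{\mathit{succ}}$, and $R_{e^+}$. Restrict the relation of every instruction from $q$ to $q'$ to $\Omega_q\times\Omega_{q'}$.

A coloring of $G$ restricts to a solution of this instance for $\cC$. Conversely, given a solution for $\cC$, move the colors of isolated configurations into the sets $\Omega_q$, and color the regular vertices through the projection. By construction, this coloring respects (i) and extends to (ii)--(iv).

\smallskip
\emph{From coloring to satisfiability.} Given an instance for $\cC$, put $R_e$ on the link $e$ or $e^-$, and put equality on $\mathit{succ}$ and all $e^+$. Take one predicate symbol per color. Let the matrix say that each tuple has exactly one color and that each link respects its relation. A model yields a coloring of $\cC$ by evaluating the terms $f^no$. If the model is finite, the coloring is periodic.

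Conversely, let a coloring of $\cC$ be given. Color the regular vertices through the projection. Give the other vertices in (ii) and (iii) the color of the regular endpoint of their $e^+$-edge, and give all remaining vertices one fixed color. This is a model over $T$. If the given coloring is invariant under $\equiv_m$, the model is invariant under the congruence that identifies $f^ic$ and $f^jc$ for $i\equiv_m j$. The quotient is a finite model.
\end{proof}

For an instance $(\Omega,(R_e)_e)$, let $\mu(e_1\cdots e_n)$ be the composition of $R_{e_1},\ldots,R_{e_n}$. Then $\mu$ is a homomorphism into the finite monoid of binary relations on $\Omega$.

\begin{lemma}\label{lem:paths}
Let $\cC$ be reversible and without cycles. An instance is colorable if and only if no trace has the $\mu$-value $\emptyset$.
\end{lemma}
\begin{proof}
The components are directed paths. A finite subpath is colorable exactly if its $\mu$-value is nonempty. Now apply compactness.
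\end{proof}

\subsection{Programs with Periodic Traces}

We build \emph{programs} from reversible loops, similar to those in~\cite{Matos}. Each program has an entry state and an exit state. The program $\Skip$ is a single state, and $\inc z$ is a single instruction. The composition $\sP;\sP'$ identifies the exit of $\sP$ with the entry of $\sP'$.

Let $c\in\{1,2\}$. Suppose that $\sP$ does not mention $z$, and that its effect from entry to exit is given by polynomials with natural coefficients. Then $\Loop_c(z,\sP)$ is the program
\[ \mathit{entry}\xrightarrow{\zero t}p\xrightarrow{\zero z}p'\xrightarrow{\zero t}\mathit{exit},\qquad
p\xrightarrow{\dec z;\ \sP;\ \inc t}p,\qquad
p'\xrightarrow{\dec t;\ (\inc z)^c}p'. \]
Here $t$ is a fresh register, idle in all states outside the two displayed cycles. The loop executes $\sP$ exactly $z$ times and multiplies $z$ by $c$.

Programs are reversible, since the two ways of entering or leaving $p$ and $p'$ are distinguished by whether $t$ or $z$ is zero. By induction, the run from \emph{any} configuration of a program reaches its exit. The three programs
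\[ \Loop_1(u,\inc z),\qquad \Loop_1(u,\Loop_1(v,\inc z)),\qquad \Loop_1(u,\Loop_2(z,\Skip)) \]
replace $z$ by $z+u$, $z+uv$, and $z\cdot 2^u$. With work registers that start at $0$, programs can thus evaluate every polynomial with natural coefficients in the inputs $u$ and their powers $2^u$.

\begin{lemma}\label{lem:periodic}
Given a program, $\mu$, and $m\geq 1$, one can compute $m'$ with the following property. For the run from a configuration $(q,\bar a)$ to the exit, the $\mu$-value of the trace and the $\equiv_m$-class of the final register vector depend only on $q$ and the $\equiv_{m'}$-class of $\bar a$.
\end{lemma}
\begin{proof}
The property, required for all $m$, makes sense for any portion of a computation that ends in a fixed state. It holds for single instructions, with $m'=2m$. It is preserved by concatenation. It is also preserved by case distinctions on whether a register is zero, as $\{0\}$ is a class. By induction on the program, it remains to treat the two cycles of $\Loop_c(z,\sP)$.

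Consider the cycle at $p$. The body $\sP$ neither reads nor changes $z$ and $t$. By induction, there is a multiple $m_1$ of $m$ such that the $\mu$-value of one round depends only on the $\equiv_{m_1}$-class of the other registers. As the effect of $\sP$ is polynomial, it acts on these classes. One round therefore induces a self-map of the finite set of pairs
\[ (\text{$\mu$-value so far},\ \text{$\equiv_{m_1}$-class of the other registers}). \]
Let $s$ be the size of this set. The pair reached after $z$ rounds depends only on the initial pair and the $\equiv_{s!}$-class of $z$. Meanwhile $(z,t)$ becomes $(0,t+z)$. So $m'=m_1\cdot s!$ works. The cycle at $p'$ repeats a fixed trace $t$ times and replaces $(z,t)$ by $(z+ct,0)$, so the same argument applies.
\end{proof}

\subsection{Realizing Every Degree}

By Lemma~\ref{lem:periodic}, a finite automaton that watches a program learns only the $\equiv_{m'}$-class of its input. The following result of Matiyasevich lets us verify membership in a c.e.\ set with one program and one final comparison.

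\begin{proposition}[Single-fold representation, \cite{Mat, JM}]\label{prop:single}
For every c.e.\ relation $S\subseteq\N^n$ there is a polynomial $\delta$ with integer coefficients such that
$\delta(\bar a,w_1,\ldots,w_r,2^{w_1},\ldots,2^{w_r})=0$
has exactly one solution $\bar w\in\N^r$ if $\bar a\in S$, and none otherwise.
\end{proposition}

\begin{theorem}\label{thm:degrees}
From an index of a c.e.\ set $U\subseteq\N$ one can compute an argument class with a prefix in $\exists^*\forall\exists\forall^*$ whose satisfiability problem is Turing equivalent to $U$.
\end{theorem}
\begin{proof}
Let $\delta$ represent the set $\{(n+1)!\mid n\in U\}$ as in Proposition~\ref{prop:single}. We obtain $\delta$ effectively by substituting an index into one fixed polynomial for a universal c.e.\ relation. Put
\[ \Delta(a,b,\bar w)=(b-a)^2\cdot\bigl((b-2a)^2+\delta(a,\bar w,2^{\bar w})^2\bigr)\;\geq\;0. \]
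The zeros of $\Delta$ are all points with $a=b$, and, for each $n\in U$, exactly one point with $a=(n+1)!$ and $b=2a$. For any fixed modulus, the zeros of the first kind will mask all but finitely many of the second kind.

Write $\Delta=\Delta_1-\Delta_2$, where both parts have natural coefficients. Let $\sP$ be a program with inputs $a,b,\bar w$ that begins with $\Loop_1(a,\Skip);\Loop_1(b,\Skip)$ and then adds $\Delta_1$ to $y_1$ and $\Delta_2$ to $y_2$, provided its work registers start at $0$. We choose $\sP$ so that $y_1$ and $y_2$ occur only in increments. The system $\cC$ is
\[ \mathit{start}\xrightarrow{\zero Z}\sP\xrightarrow{\zero t}p\xrightarrow{\zero\{y_1,y_2\}}\mathit{accept},\qquad
p\xrightarrow{\dec y_1;\ \dec y_2;\ \inc t}p. \]
Here $Z$ contains all registers except the inputs, and $t$ is a fresh register that is idle in $\mathit{start}$ and in $\sP$. The system is reversible, and it has no cycles because every computation terminates. By Lemmas~\ref{lem:arg} and~\ref{lem:paths}, it suffices to show that $U$ is Turing equivalent to the problem
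\begin{equation}\tag{$*$}
\text{given $\mu$, does some trace of $\cC$ have the value $\emptyset$?}
\end{equation}

\claim{Claim I} $U$ reduces to $(*)$.

\claim{Proof} Let $I$ be the set of instructions, and let $e_{\mathrm{acc}}$ be the one into $\mathit{accept}$. Let $\zeta_n$ be the trace of the start instruction and the first two loops for $a=(n+1)!$ and $b=2a$. This word determines $a$ and $b$. By the description of the zeros of $\Delta$, we have $n\in U$ if and only if some trace lies in the regular language
\[ L_n=I^*\,\zeta_n\,I^*\,e_{\mathrm{acc}}\,I^*. \]
Take a complete deterministic automaton for $L_n$ in which all states are reachable. Let $\Omega$ be its set of nonaccepting states, and let $R_e$ consist of its $e$-transitions within $\Omega$. A word in $L_n$ leads from every state to an accepting one. A word outside $L_n$ leads from the initial state through $\Omega$ only. So $L_n$ is the set of words with $\mu$-value $\emptyset$.\hfill$\Diamond$

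\claim{Claim II} $(*)$ is decidable with an oracle for $U$.

\claim{Proof} Since $\emptyset$ is absorbing, we only need to consider runs that cannot be continued. Let $\kappa$ be the trace of the cycle at $p$. From the exit of $\sP$, such a run has the trace
\begin{equation}\label{eq:tail}
(\zero t)\;\kappa^{\min(y_1,y_2)}\;\eta,
\end{equation}
where $\eta$ is $e_{\mathrm{acc}}$ if $y_1=y_2$, is $\dec y_1$ if $y_1>y_2$, and is empty if $y_1<y_2$. The trace of a run that starts after $\sP$ is a suffix of such a word, so these runs can be ignored. Compute $m$ such that $\mu(\kappa)^n$ depends only on the $\equiv_m$-class of $n$. Obtain $m'$ from Lemma~\ref{lem:periodic}.

\emph{Runs that start inside $\sP$.} Fix the starting state and all registers except $y_1,y_2$. Let $g_1,g_2$ be the amounts that the rest of $\sP$ adds to $y_1,y_2$. Neither these amounts nor the trace within $\sP$ depend on the initial values of $y_1,y_2$. Varying those values gives at the exit exactly the pairs with $y_1\geq g_1$ and $y_2\geq g_2$. For the three endings $\eta$, the possible exponents in~\eqref{eq:tail} are therefore all $n\geq\max(g_1,g_2)$, all $n\geq g_2$, and all $n\geq g_1$, respectively. The set $\{\mu(\kappa)^n\mid n\geq g\}$ is computable and depends only on $\min(g,m)$. Thus we find all $\mu$-values of these runs by inspecting one configuration for each state and each $\equiv_{m'}$-class.

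\emph{Runs that begin with the start instruction.} Such a run is determined by its input $\xi=(a,b,\bar w)$. At the exit of $\sP$ we have $y_1-y_2=\Delta(\xi)\geq 0$, so the exponent in~\eqref{eq:tail} is $y_2$. Hence the $\mu$-value can be computed from the $\equiv_{m'}$-class $X$ of $\xi$ and the answer to whether $\Delta(\xi)=0$. It remains to decide, for each of the finitely many classes $X$, whether $X$ contains a zero of $\Delta$ and whether it contains a non-zero. Note that $X$ is a product of singletons and infinite arithmetic progressions.

If the factors of $X$ for $a$ and $b$ coincide, then $X$ contains a zero. Otherwise, every zero in $X$ has $a=(n+1)!$ and $b=2a$ with $n\in U$. Moreover $n<m'$, since $(n+1)!\equiv_{m'}2(n+1)!$ for $n\geq m'$. We ask the oracle about all $n<m'$. For each positive answer we search for the unique $\bar w$, and test whether the resulting point lies in $X$.

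If the factor for $a$ or for $b$ is infinite, then $X$ contains a point with $b\notin\{a,2a\}$, which is a non-zero. Otherwise $a$ and $b$ are constant on $X$. If they are equal, there is no non-zero. If they differ, $X$ contains at most one zero. Then either $X$ is infinite and contains a non-zero, or $X$ is a single point at which we evaluate $\Delta$.\hfill$\Diamond$

\smallskip
The two claims prove the theorem.
\end{proof}

\begin{corollary}\label{cor:degrees}
\begin{enumerate}[label=(\alph*)]
\item There are undecidable argument classes that are not reduction classes, and there are two whose satisfiability problems are Turing incomparable.
\item The set of decidable argument classes is $\Sigma^0_3$-complete.
\item Let $\cK_0,\cK_1,\ldots$ be any sequence of decidable fragments for which membership in $\cK_i$ is decidable uniformly in $i$. Then some decidable argument class is contained in no $\cK_i$.
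\end{enumerate}
\end{corollary}
\begin{proof}
Part (a) follows from the Friedberg--Muchnik theorem~\cite{Soare}. For (b), recall that the set of indices of computable c.e.\ sets is $\Sigma^0_3$-complete~\cite{Soare}. Theorem~\ref{thm:degrees} reduces it to our problem. There is also a reduction in the other direction, since the unsatisfiable sentences of an argument class are uniformly c.e. For (c), containment in some $\cK_i$ is a $\Sigma^0_2$ property that implies decidability. By (b), it is not equivalent to decidability.
\end{proof}

\subsection{Satisfiability versus Finite Satisfiability}

A finite model cannot tell which of several large counters is the smallest. We use this to make a grid appear in finite models only.

\begin{theorem}\label{thm:fin}
There is an argument class with a prefix in $\exists^*\forall\exists\forall^*$ whose satisfiability problem is decidable and whose finite satisfiability problem is undecidable.
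\end{theorem}
\begin{proof}
We apply Lemma~\ref{lem:arg} to a system with registers $i,j,y_1,y_2,y_3$, none of them idle. For $r\in[3]$, with indices taken cyclically, it has the instructions
\[ p_r\xrightarrow{\dec y_r}p_{r+1},\qquad
p_r\xrightarrow{\zero y_r}p'_r\xrightarrow{\mathit{op}_r}q'_r\xrightarrow{\zero y_r}q_r,\qquad
q_{r+1}\xrightarrow{\inc y_r}q_r, \]
where $\mathit{op}_1=\zero\emptyset$, $\mathit{op}_2=\inc i$, and $\mathit{op}_3=\inc j$. The system is reversible and has no cycles. Every path in its finite control graph is a trace: start each $y_r$ with the number of its decrements on the path. The traces thus form a regular language, whose image under $\mu$ can be computed. By Lemma~\ref{lem:paths}, the coloring problem is decidable.

Given a domino system, take as colors the tiles and the triples $(d_1,d_2,d_3)$ with $(d_1,d_2)\in\Hor$ and $(d_1,d_3)\in\Ver$. Let $\mathit{op}_r$ relate each triple to its $r$-th entry, and put equality on all other instructions. A periodic tiling $\tau$ gives a periodic coloring: use $(\tau(i,j),\tau(i+1,j),\tau(i,j+1))$ in the states $p_r,p'_r$, and $\tau(i,j)$ in the states $q_r,q'_r$.

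Conversely, take a coloring that is invariant under $\equiv_m$, and let $\tau(i,j)$ be the color of $(q_1,i,j,m,m,m)$. Let $\bar y$ have $m$ at position $r$ and $2m$ elsewhere. The run from $(p_1,i,j,\bar y)$ executes $\mathit{op}_r$ and later reaches $q_1$ with $\bar y$ restored. For each $r$ we have $\bar y\equiv_m(m,m,m)$. So the color of $(p_1,i,j,m,m,m)$ is the triple $(\tau(i,j),\tau(i+1,j),\tau(i,j+1))$. Hence $\tau$ is a tiling, and it has period $m$ for $i,j\geq m$. By Proposition~\ref{prop:domino}, the existence of a periodic coloring is undecidable.
\end{proof}

\section{Conclusion}

Separateness was introduced as a way to enlarge decidable fragments. It also lets a single matrix hold many independent rules, and this is enough to build a machine into the syntax of a class. Once the variable sets of atoms are prescribed, no algorithm locates the border of decidability. Once their argument tuples are prescribed, all three features of the classical classification fail, and no effective list of decidable fragments covers the decidable cases.

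Some questions remain open. We do not know whether a co-occurrence class can have intermediate degree, or whether the decidable co-occurrence classes are c.e. The links of Section~\ref{sec:co} share the variable $x$, which gives a matrix more power than it has in Section~\ref{sec:arg}. The bound $27$ in Theorem~\ref{thm:co} is surely not optimal, and we do not know whether classes with at most two variables per atom can be classified. Finally, our families $H$, like those behind Maslov's fragment~K, are not closed under subsets. Our results make no claim about the narrower classes that only forbid certain pairs of variables to meet.

\end{document}
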